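\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathbb{R}}

\title[Strict monotonicity of Stanley--Wilf limits]{Direct sums, pattern theorems and\\ strict monotonicity of Stanley--Wilf limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether the Stanley--Wilf limit $L$ increases strictly under pattern containment. We prove that $L(\sigma)<L(\tau)$ whenever $\tau$ properly contains $\sigma$ and one of the two patterns is a direct sum, a skew sum, or simple. In particular, $L$ is strictly increasing on separable patterns. The proof inserts blocks into a $\sigma$-avoiding permutation in such a way that every resulting occurrence of $\sigma$ identifies one of the blocks. We also show that every proper subclass of $\Av(1324)$ has a smaller growth rate than the whole class, and we determine all patterns of length four with this property. Finally, we extend a recent strict inequality of B\'ona to the direct sum of any two skew indecomposable patterns.
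\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Outline}

A permutation contains a pattern $\tau$ if it has a subsequence in the same relative order as $\tau$, and avoids $\tau$ otherwise. By the work of Marcus and Tardos~\cite{MT} and Arratia~\cite{Arratia}, the number of $\tau$-avoiding permutations of length $n$ has a finite exponential growth rate $L(\tau)$, the Stanley--Wilf limit of $\tau$. Few of these limits are known, and $L(1324)$ is the first unknown one.

\medskip

If $\tau$ properly contains $\sigma$, then $L(\sigma)\le L(\tau)$. Is this inequality always strict? Every $\sigma$-avoiding permutation avoids $\tau$, and so do many others. The difficulty is to show that the others are exponentially more numerous, without knowing what a typical member of either class looks like.

\medskip

The closest earlier results concern the addition of a corner entry. B\'ona~\cite{Bona05} proved that
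\begin{equation}\label{eq:bona}
\sqrt{L(1\oplus\beta)}\ge 1+\sqrt{L(\beta)}
\end{equation}
for every skew indecomposable $\beta$, with equality if $\beta$ starts with its smallest entry. He recently showed that the inequality is strict in all other cases~\cite{BonaStrict}. Upper bounds for direct sums were given by Claesson, Jel\'inek and Steingr\'imsson~\cite{CJS}, and lower bounds from staircases were studied by Albert, Pantone and Vatter~\cite{APV}.

\medskip

Another source of strict inequalities is Kesten's pattern theorem for self-avoiding walks~\cite{Kesten}. Its principle is that a local modification which is available in linearly many places produces an exponential gain. Atapour and Madras~\cite{AM} brought this principle to pattern avoidance in order to prove ratio limit theorems. It applies directly when the forbidden pattern is simple, since every entry may then be replaced by a block. When the forbidden pattern is a direct sum, such a replacement may create the pattern. In this paper we find modifications which work for every direct sum.

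\subsection{Main results}

Write $\sigma\le\tau$ if $\tau$ contains $\sigma$, and $\sigma<\tau$ if in addition $\sigma\ne\tau$. A pattern is \emph{decomposable} if it is the direct sum or the skew sum of two nonempty permutations. See Section~\ref{sec:background} for the other definitions. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\sigma<\tau$ be nonempty patterns. If some pattern $\pi$ with $\sigma\le\pi\le\tau$ is decomposable or simple, then
\[
L(\sigma)<L(\tau).
\]
\end{theorem}

One may take $\pi=\sigma$ or $\pi=\tau$, with no condition on the other pattern. Every separable permutation of length at least two is decomposable, and every permutation of length two, three or four is decomposable or simple. This gives the following.

\begin{corollary}\label{cor:separable}
Let $\sigma<\tau$ be nonempty patterns. If $\sigma$ is separable, or has length at most four, then $L(\sigma)<L(\tau)$. In particular, $L$ is strictly increasing on separable patterns, and hence on layered patterns.
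\end{corollary}

Theorem~\ref{thm:main} does not settle the question for all pairs of patterns. The remaining case is described in Remark~\ref{rem:open}.

\smallskip

For some patterns a stronger statement holds. Call $\Av(\tau)$ \emph{growth-minimal} if each of its proper subclasses has upper growth rate less than $L(\tau)$. Equivalently, every fixed $\tau$-avoiding permutation occurs in all but an exponentially small proportion of the $\tau$-avoiding permutations of length $n$.

\begin{theorem}\label{thm:minimal}
The class $\Av(\tau)$ is growth-minimal in each of the following cases:
\begin{itemize}
\item[(i)] $\tau$ is simple;
\item[(ii)] $\tau$ has exactly two sum components;
\item[(iii)] $\tau=1\oplus q\oplus1$, where $q$ is sum indecomposable and $|q|\ge2$.
\end{itemize}
In particular, $\Av(1324)$ is growth-minimal.
\end{theorem}

Case (i) is the direct application of Kesten's principle mentioned above, and is included for completeness. Our last result extends~\eqref{eq:bona} and its equality cases, which are recovered by taking $\alpha=1$.

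\begin{theorem}\label{thm:sum}
For all nonempty skew indecomposable patterns $\alpha$ and $\beta$,
\[
\sqrt{L(\alpha\oplus\beta)}\ \ge\ \sqrt{L(\alpha)}+\sqrt{L(\beta)}+1 .
\]
Equality holds if and only if $\alpha$ ends with its largest entry and $\beta$ starts with its smallest entry.
\end{theorem}

Section~\ref{sec:background} collects definitions and three counting lemmas. In Section~\ref{sec:cores} we construct the insertions used for direct sums. Theorem~\ref{thm:minimal} is proved in Section~\ref{sec:minimal}, Theorem~\ref{thm:main} in Section~\ref{sec:main}, and Theorem~\ref{thm:sum} in Section~\ref{sec:sum}. Section~\ref{sec:two} compares the two notions of strictness and classifies the growth-minimal classes $\Av(\tau)$ with $|\tau|=4$.

\section{Background}\label{sec:background}

\subsection{Permutations as point sets}

We identify a permutation $p$ of length $|p|=n$ with its plot $\{(i,p_i)\mid 1\le i\le n\}$. Conversely, a finite set of points with distinct abscissae and distinct ordinates determines a permutation. An \emph{occurrence} of $\tau$ in $p$ is a subset of $p$ which determines $\tau$. For $z\in\RR^2$, let $\SW_p(z)$ and $\NE_p(z)$ be the sets of points of $p$ strictly southwest and strictly northeast of $z$.

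The \emph{direct sum} $\alpha\oplus\beta$ places $\beta$ northeast of $\alpha$, and the \emph{skew sum} places $\beta$ southeast of $\alpha$. A nonempty permutation is \emph{sum indecomposable} if it is not a direct sum of two nonempty permutations. \emph{Skew indecomposable} permutations are defined similarly. Every permutation is uniquely a direct sum of sum indecomposable ones, its \emph{sum components}. The \emph{separable} permutations are those built from $1$ by direct and skew sums.

An \emph{interval} is a set of entries with consecutive positions and consecutive values. A permutation is \emph{simple} if it has length at least four and its only interval with more than one entry is the whole permutation. To \emph{inflate} an entry by $\rho$ is to replace it by an interval which is an occurrence of $\rho$.

A \emph{class} is a set $\CC$ of permutations closed under containment. Let $\CC_n$ be the set of its members of length $n$, and let $\gr(\CC):=\limsup|\CC_n|^{1/n}$ be its \emph{upper growth rate}. The class of permutations avoiding $\tau$ is $\Av(\tau)$, and $a_n(\tau):=|\Av_n(\tau)|$.

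\begin{theorem}\cite{Arratia,MT}\label{thm:SW}
For every nonempty $\tau$, the limit $L(\tau):=\lim a_n(\tau)^{1/n}$ exists and is finite. Moreover, $a_n(\tau)\le L(\tau)^n$ for all $n\ge1$.
\end{theorem}

The last inequality holds because $a_n(\tau)$ is supermultiplicative. We have $L(1)=0$, and $L(\tau)\ge1$ for $|\tau|\ge2$. The limit is invariant under the symmetries of the square.

\begin{theorem}\cite{CJS}\label{thm:CJS}
For all nonempty patterns $\alpha,\beta,\gamma$,
\[
\sqrt{L(\alpha\oplus\beta\oplus\gamma)}\le\sqrt{L(\alpha\oplus\beta)}+\sqrt{L(\beta\oplus\gamma)} .
\]
\end{theorem}

\subsection{Counting lemmas}

The first lemma is the form of Kesten's argument~\cite{Kesten} that we need.

\begin{lemma}\label{lem:count}
Let $|\tau|\ge2$, let $\CC$ be a class, and fix $\varepsilon>0$, $K\ge1$ and an integer $b\ge1$. Suppose that the following hold for all large $n$.
\begin{itemize}
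\item[(i)] For at least half of the permutations $p\in\CC_n$, we are given a set $S(p)$ with $|S(p)|\ge\varepsilon n$, and a permutation $p^Z\in\Av_{n+b|Z|}(\tau)$ for every $Z\subseteq S(p)$.
\item[(ii)] For every $m$, at most $K^m$ of the pairs $(p,Z)$ with $|Z|=m$ give the same permutation.
\end{itemize}
Then $\gr(\CC)<L(\tau)$.
\end{lemma}

\begin{proof}
Put $L:=L(\tau)$, $\theta:=\varepsilon/(2KL^b)$ and $m:=\lfloor\theta n\rfloor$. Each $S(p)$ has at least $(\varepsilon n/m)^m\ge(2KL^b)^m$ subsets of size $m$. Hence
\[
\tfrac12|\CC_n|\,(2L^b)^m\le a_{n+bm}(\tau)\le L^{n+bm},
\]
which gives $\gr(\CC)\le2^{-\theta}L$.
\end{proof}

The second lemma turns one strict inequality into the linear supply of places needed for the next one.

\begin{lemma}\label{lem:robust}
Suppose that $L(\rho)<L(\sigma)$. There is $\varepsilon>0$ such that, for all large $n$, at least half of the permutations in $\Av_n(\sigma)$ still contain $\rho$ after the deletion of any set of at most $\varepsilon n$ entries.
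\end{lemma}

\begin{proof}
A permutation which fails this condition is determined by the positions, the values and the pattern of the deleted entries, together with the pattern of the remaining entries. Let $H$ be the binary entropy function. For $\varepsilon<1/2$, the number of such permutations is at most
\[
\sum_{j\le\varepsilon n}\binom nj^2a_j(\sigma)\,a_{n-j}(\rho)
\le(n+1)\,4^{H(\varepsilon)n}\left(\frac{L(\rho)}{L(\sigma)}\right)^{(1-\varepsilon)n}L(\sigma)^n .
\]
For small $\varepsilon$ this is exponentially smaller than $L(\sigma)^n$, and so it is $o(a_n(\sigma))$.
\end{proof}

The third lemma is a standard juxtaposition bound.

\begin{lemma}\label{lem:end}
If $|\tau|\ge2$ and $\sigma$ is obtained by deleting the first or the last entry of $\tau$, then $L(\tau)\ge L(\sigma)+1$.
\end{lemma}

\begin{proof}
By symmetry, assume that the last entry is deleted. To the right of a $\sigma$-avoiding permutation of length $n-j$, append a monotone sequence of length $j$, interleaving the values arbitrarily. Take this sequence to be decreasing if $\tau$ ends with an ascent, and increasing otherwise. An occurrence of $\tau$ would use at most one appended entry, so its first $|\tau|-1$ entries would form $\sigma$ in the original permutation. Hence $a_n(\tau)\ge\binom nja_{n-j}(\sigma)$ for all $j$. Summing over $j$ and taking $n$th roots gives the result.
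\end{proof}

\section{Cores and neutral points}\label{sec:cores}

In this section we fix nonempty patterns $\alpha$ and $\beta$. Write
\[
\alpha=\alpha^-\oplus\alpha^\circ,\qquad \beta=\beta^\circ\oplus\beta^+,
\]
where $\alpha^\circ$ is the last sum component of $\alpha$ and $\beta^\circ$ is the first sum component of $\beta$. The patterns $\alpha^-$ and $\beta^+$ may be empty.

\begin{definition}
The \emph{core} of an occurrence of $\alpha\oplus\beta$ is the set of its entries which correspond to $\alpha^\circ\oplus\beta^\circ$. A point $z$, sharing no coordinate with a point of $p$, is \emph{neutral} for $p$ if $\SW_p(z)$ avoids $\alpha$ and $\NE_p(z)$ avoids $\beta$.
\end{definition}

A sequence of points is \emph{decreasing} if each point is strictly southeast of the previous one. To \emph{insert blocks} along a decreasing sequence of neutral points is to place a nonempty permutation in a small square around each of them. We take the squares so small that the horizontal and vertical strips through one square meet neither $p$ nor another square. Each block is then an interval of the resulting permutation.

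\begin{lemma}\label{lem:core}
Let $p$ avoid $\alpha\oplus\beta$, and let $p'$ be obtained by inserting blocks along a decreasing sequence of neutral points. Then the core of every occurrence of $\alpha\oplus\beta$ in $p'$ lies in a single inserted block.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be the parts of the occurrence which correspond to $\alpha$ and $\beta$. Since $p$ avoids $\alpha\oplus\beta$, one of them meets a block $Q$, inserted at a point $z$. By symmetry, assume that $A$ does.

Every point of $B$ is northeast of a point of $Q$, while the other blocks are northwest or southeast of $Q$. Hence $B\subseteq Q\cup\NE_p(z)$. As $\NE_p(z)$ avoids $\beta$, the set $B\cap Q$ is nonempty. It lies southwest of $B\setminus Q$, so it contains the first sum component of $B$.

Now every point of $A$ is southwest of a point of $Q$, so $A\subseteq\SW_p(z)\cup Q$. The nonempty set $A\cap Q$ lies northeast of $A\setminus Q$, so it contains the last sum component of $A$.
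\end{proof}

We find neutral points by a greedy rule, in the spirit of the greedy coloring of~\cite{CJS}. Let $p\in\Av_n(\alpha\oplus\beta)$. For $1\le i\le n$, let $h_i$ be the largest $h\in\{0,\dots,n\}$ such that the entries with position at most $i$ and value at most $h$ avoid $\alpha$. Set
\begin{equation}\label{eq:sites}
z_i:=\Bigl(i+\frac12,\ h_i+1-\frac{i}{n+1}\Bigr).
\end{equation}
Since $h_1\ge\cdots\ge h_n$, the sequence $z_1,\dots,z_n$ is decreasing. Call a position $i$ \emph{active} if $p$ has an occurrence of $\alpha\oplus\beta^+$ whose $\alpha$-part ends at position $i$.

\begin{lemma}\label{lem:sites}
Every $z_i$ is neutral. If $i$ is active, then $\SW_p(z_i)$ contains $\alpha^-$ and $\NE_p(z_i)$ contains $\beta^+$.
\end{lemma}

\begin{proof}
The set $\SW_p(z_i)$ avoids $\alpha$ by definition. If $h_i=n$, then $\NE_p(z_i)$ is empty and $i$ is not active.

Suppose that $h_i<n$. By maximality, the first $i$ entries contain an occurrence $A$ of $\alpha$ whose largest value is $h_i+1$. The entry with this value is to the left of $z_i$. Thus all of $\NE_p(z_i)$ is northeast of $A$, and so it avoids $\beta$. The largest entry of $A$ belongs to its last sum component, so $\SW_p(z_i)$ contains $\alpha^-$.

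If $i$ is active, the largest value in the $\alpha$-part of the corresponding occurrence is at least $h_i+1$. Its $\beta^+$-part therefore lies in $\NE_p(z_i)$.
\end{proof}

\begin{proposition}\label{prop:cores}
Let $p$ avoid $\alpha\oplus\beta$, and let $Z$ be a set of active positions. Let $p^Z$ be obtained by inserting the block $\alpha^\circ\oplus\beta^\circ$ at $z_i$ for every $i\in Z$. Then the cores of the occurrences of $\alpha\oplus\beta$ in $p^Z$ are exactly the inserted blocks. In particular, every core is an interval, and the map $(p,Z)\mapsto p^Z$ is injective.
\end{proposition}

\begin{proof}
Every block is a core by Lemma~\ref{lem:sites}. By Lemma~\ref{lem:core}, every core lies in a block, and the two have the same size. So the blocks can be recognized in $p^Z$. Deleting them gives $p$, and their positions give $Z$.
\end{proof}

\begin{example}
Let $\alpha=12$, $\beta=1$ and $p=3142$. The active positions are $3$ and $4$, with $h_3=3$ and $h_4=1$. We obtain
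\[
p^{\{3,4\}}=5\,1\,8\,\underline{6\,7}\,4\,\underline{2\,3}.
\]
The occurrences of $123$ are $567$, $167$ and $123$, and their cores are the underlined blocks. This permutation avoids $1243$, because $1243$ contains an occurrence of $123$ whose core is not an interval.
\end{example}

\section{Growth-minimal classes}\label{sec:minimal}

In this section we prove Theorem~\ref{thm:minimal}. Let $\CC$ be a proper subclass of $\Av(\tau)$. We may assume that $\CC$ is infinite. Fix $\rho\in\Av(\tau)\setminus\CC$, and put $\ell:=|\rho|\ge2$. In each case we add copies of $\rho$ to a permutation $p\in\CC_n$, and apply Lemma~\ref{lem:count} with $S(p)=\{1,\dots,n\}$.

\subsection{Insertion of intervals}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}(i) and (ii)]
If $\tau$ is simple, let $p^Z$ be obtained by inflating the entries at the positions in $Z$ by $\rho$. An occurrence of $\tau$ meets each new block in an interval of $\tau$. So it either lies in one block or uses at most one point of each. The first alternative gives $\tau\le\rho$ and the second gives $\tau\le p$. Hence $p^Z$ avoids $\tau$.

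If $\tau=\alpha\oplus\beta$ with $\alpha$ and $\beta$ sum indecomposable, let $p^Z$ be obtained by inserting $\rho$ at the points $z_i$ of~\eqref{eq:sites}, for $i\in Z$. Here the core of an occurrence is the whole occurrence. Thus $p^Z$ avoids $\tau$ by Lemmas~\ref{lem:core} and~\ref{lem:sites}.

In both cases, put $m:=|Z|$. Since $p$ avoids $\rho$, every interval of $p^Z$ which is an occurrence of $\rho$ meets a new block. There are at most $2\ell m$ such intervals. The pair $(p,Z)$ is determined once we know which of them are the new blocks. So Lemma~\ref{lem:count} applies with $K=4^{\ell}$.
\end{proof}

\subsection{Insertion of staircases}

Now let $\tau=1\oplus q\oplus1$, where $q$ is sum indecomposable and $|q|\ge2$. In this case we cut $\rho$ into cells and insert the cells at different places. The decomposition below is due to Bevan, Brignall, Elvey Price and Pantone~\cite{BBEP} for $1324$, and to B\'ona~\cite{BonaSkew} in general. Our insertion is related to the superposition of staircases in~\cite{BonaSkew}. The difference is that we thread one staircase through the interior of another permutation.

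\begin{proposition}\cite[proof of Theorem~5.1]{BonaSkew}\label{prop:staircase}
Every nonempty $\rho\in\Av(1\oplus q\oplus 1)$ can be partitioned into nonempty cells $C_1,\dots,C_r$ with the following properties.
\begin{itemize}
\item[(a)] If $j$ is odd, then $C_j$ avoids $q\oplus1$, and $C_{j+1}$ lies below $C_j$.
\item[(b)] If $j$ is even, then $C_j$ avoids $1\oplus q$, and $C_{j+1}$ lies to the right of $C_j$.
\item[(c)] If $j'\ge j+2$, then $C_{j'}$ lies southeast of $C_j$.
\end{itemize}
\end{proposition}

Here and below, $C_{r+1}$ is empty. A \emph{curve} is a decreasing homeomorphism of $\RR$, identified with its graph. The \emph{box} of an occurrence is the smallest closed axis-parallel rectangle containing it.

\begin{lemma}\label{lem:band}
For every $p\in\Av(\tau)$ there are curves $f<g$ such that the closed band between them contains $p$, but does not contain the box of any occurrence of $q$ in $p$.
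\end{lemma}

\begin{proof}
We first record a separation property. Let $X$ and $Y$ be finite sets such that no point of $Y$ is weakly southwest of a point of $X$. Then some curve passes strictly above $X$ and strictly below $Y$. This is clear if $X$ is empty. Otherwise take, for small $\theta>0$,
\[
t\longmapsto\max_{(x_1,x_2)\in X}\Bigl(x_2+\theta-\max\{\theta(t-x_1),\ (t-x_1)/\theta\}\Bigr).
\]

Consider the boxes of the occurrences of $q$. Let $N^-$ be the set of those southwest corners which have no point of $p$ weakly southwest of them. Define $N^+$ symmetrically, using northeast corners.

The pattern $q$ does not start with its smallest entry. So a point of $p$ which is weakly southwest of the southwest corner of a box is strictly southwest of the whole occurrence. The symmetric statement holds for northeast corners. Since $p$ avoids $\tau$, every box has a corner in $N^-\cup N^+$.

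Every point of $p\cup N^+$ has a point of $p$ weakly southwest of it. Hence the separation property gives a curve $f_0$ above $N^-$ and below $p\cup N^+$. Symmetrically, there is a curve $g_0$ above $N^-\cup p$ and below $N^+$. Take $f:=\min(f_0,g_0)-\theta$ and $g:=\max(f_0,g_0)$, with $\theta>0$ small. The band between them contains $p$ and is disjoint from $N^-\cup N^+$.
\end{proof}

Fix a decomposition $C_1,\dots,C_r$ of $\rho$, and curves $f<g$ for $p$. The map $T:=g^{-1}\circ f$ is an increasing homeomorphism with $T(t)>t$. To $t\in\RR$ we associate the \emph{anchors}
\[
u_{2j+1}(t):=\bigl(T^jt,\ g(T^jt)\bigr),\qquad
u_{2j+2}(t):=\bigl(T^jt,\ f(T^jt)\bigr)=\bigl(T^jt,\ g(T^{j+1}t)\bigr)\qquad(j\ge0).
\]
They are the turning points of a path which crosses the band alternately downwards and rightwards. Choose $t_i\in(i,i+1)$ for $1\le i\le n$ so that the numbers $T^jt_i$, with $0\le j\le r$, are all distinct, and neither they nor their images under $g$ are integers. This excludes only finitely many values at each successive choice.

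For $Z\subseteq\{1,\dots,n\}$, define $p^Z$ as follows. For each $i\in Z$, place a copy of $C_j$ in a small square around $u_j(t_i)$, for $1\le j\le r$. Consecutive squares share a thin vertical or horizontal strip, and in this strip we interleave the two cells as in $\rho$. By Proposition~\ref{prop:staircase}, the $r$ cells together form a copy of $\rho$.

Regard each point of $p$ as its own anchor. We take the squares so small that two conditions hold.
\begin{itemize}
\item The strips through a cell contain no points other than those of the cell and of its neighbors in the same copy.
\item If one point of $p^Z$ is southwest of another, then the same holds weakly for their anchors.
\end{itemize}

\begin{lemma}\label{lem:thread}
The permutation $p^Z$ avoids $\tau$.
\end{lemma}

\begin{proof}
All anchors lie in the band, and no point of the band is weakly southwest of a different point of $f$. Hence a point which is southwest of a point of an even cell belongs to that cell. Similarly, a point which is northeast of a point of an odd cell belongs to that cell.

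Suppose that there is an occurrence of $\tau$, with first point $x$, last point $y$ and middle part $Q$. If $Q\subseteq p$, then the box of $Q$ lies in the rectangle spanned by the anchors of $x$ and $y$. This rectangle lies in the band, contrary to Lemma~\ref{lem:band}.

So $Q$ meets a cell $C$. We treat the case where $C$ is even, the odd case being symmetric. Then $x\in C$, and there are three possibilities.
\begin{enumerate}
\item If $Q\subseteq C$, then $C$ contains $1\oplus q$, contrary to Proposition~\ref{prop:staircase}.
\item If $Q$ meets a neighbor $C'$ of $C$, then $y\in C'$, since $C'$ is odd. The whole occurrence lies in the strip shared by $C$ and $C'$, and hence in one copy of $\rho$. But $\rho$ avoids $\tau$.
\item Otherwise $Q\setminus C$ is nonempty and lies outside both strips through $C$. Its points are northeast of $x$, and therefore of all of $C$. This contradicts the sum indecomposability of $q$.\qedhere
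\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}(iii)]
Call an occurrence of $\rho$ \emph{tight} if the entries corresponding to $C_j\cup C_{j+1}$ have consecutive positions for every odd $j$, and consecutive values for every even $j$. The inserted copies are tight.

A tight occurrence is determined by any one of its entries together with the role of that entry in $\rho$. Indeed, one entry of $C_j$ determines all entries of $C_j$ and of its neighbors, and all cells are nonempty.

Put $m:=|Z|$. Since $p$ avoids $\rho$, every tight occurrence in $p^Z$ uses one of the $\ell m$ inserted points. So there are at most $\ell^2m$ tight occurrences. Once we know which of them were inserted, deleting them gives $p$, and the positions of their first cells give $Z$. By Lemma~\ref{lem:thread}, Lemma~\ref{lem:count} applies with $b=\ell$ and $K=2^{\ell^2}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

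We begin with the case where the smaller pattern is decomposable. No assumption is made on the larger one.

\begin{theorem}\label{thm:decomposable}
If $\sigma$ is decomposable and $\sigma<\tau$, then $L(\sigma)<L(\tau)$.
\end{theorem}

\begin{proof}
We use induction on $|\sigma|$. By symmetry, we may assume that $\sigma=\sigma_1\oplus\cdots\oplus\sigma_d$ has $d\ge2$ sum components. By weak monotonicity of $L$, we may also assume that $\sigma$ is obtained from $\tau$ by deleting one entry $x$. If $x$ is the first or the last entry of $\tau$, we apply Lemma~\ref{lem:end}.

Otherwise there is an index $j$, with $1\le j<d$, such that the position of $x$ lies between those of two entries of $\sigma_j\oplus\sigma_{j+1}$. We use the notation of Section~\ref{sec:cores} with
\[
\alpha:=\sigma_1\oplus\cdots\oplus\sigma_j,\qquad\beta:=\sigma_{j+1}\oplus\cdots\oplus\sigma_d .
\]
By the choice of $j$, every permutation containing $\tau$ has an occurrence of $\sigma$ whose core is not an interval.

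We claim that
\begin{equation}\label{eq:induction}
L(\alpha\oplus\beta^+)<L(\sigma).
\end{equation}
If $\beta^+$ is empty, then $\alpha$ is contained in $\sigma$ with its last entry deleted, and~\eqref{eq:induction} follows from Lemma~\ref{lem:end}. This covers the base case $|\sigma|=2$. If $\beta^+$ is nonempty, then $\alpha\oplus\beta^+$ is a decomposable pattern properly contained in $\sigma$, and~\eqref{eq:induction} holds by induction.

Deleting the entries at the active positions of $p\in\Av_n(\sigma)$ destroys every occurrence of $\alpha\oplus\beta^+$. By~\eqref{eq:induction} and Lemma~\ref{lem:robust}, there is $\varepsilon>0$ such that, for large $n$, at least half of these permutations have more than $\varepsilon n$ active positions.

Let $S(p)$ be the set of active positions, and define $p^Z$ as in Proposition~\ref{prop:cores}. All cores in $p^Z$ are intervals, so $p^Z$ avoids $\tau$. The map $(p,Z)\mapsto p^Z$ is injective. Lemma~\ref{lem:count}, with $\CC=\Av(\sigma)$, $K=1$ and $b=|\sigma_j|+|\sigma_{j+1}|$, gives $L(\sigma)<L(\tau)$.
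\end{proof}

\begin{proposition}\label{prop:simple}
If $\sigma$ is simple and $\sigma<\tau$, then $L(\sigma)<L(\tau)$.
\end{proposition}

\begin{proof}
As before, we may assume that $\sigma$ is obtained from $\tau$ by deleting one entry, which is neither first nor last. Every permutation containing $\tau$ then has an occurrence of $\sigma$ which is not an interval.

For $p\in\Av_n(\sigma)$ and $Z\subseteq\{1,\dots,n\}$, let $p^Z$ be obtained by inflating the entries at the positions in $Z$ by $\sigma$. Since $\sigma$ is simple, an occurrence of $\sigma$ in $p^Z$ either is a new block or uses at most one point of each block. The latter would give an occurrence in $p$. So the occurrences of $\sigma$ are exactly the new blocks. It follows that $p^Z$ avoids $\tau$ and determines $(p,Z)$, and Lemma~\ref{lem:count} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\pi<\tau$, then $L(\sigma)\le L(\pi)<L(\tau)$ by Theorem~\ref{thm:decomposable} or Proposition~\ref{prop:simple}. So assume that $\pi=\tau$.

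If $\tau$ is simple, apply Theorem~\ref{thm:minimal}(i) to the proper subclass $\Av(\sigma)$. If $\tau$ is decomposable, delete one of its entries to obtain a pattern $\tau'$ with $\sigma\le\tau'$. Either $\tau'$ is decomposable, or the deleted entry was the first or the last one. Thus $L(\sigma)\le L(\tau')<L(\tau)$ by Theorem~\ref{thm:decomposable} or Lemma~\ref{lem:end}.
\end{proof}

\section{Limits of direct sums}\label{sec:sum}

We use a staircase construction of the kind found in~\cite{APV,Bona05}, with three diagonals of cells. The idea of obtaining strictness by inflating the entries of the monotone cells is B\'ona's~\cite{BonaStrict}. Lemma~\ref{lem:core} shows when this is allowed for a general direct sum.

Let $\alpha$ and $\beta$ be skew indecomposable. Consider an $r\times r$ grid, with rows numbered from the top and columns from the left. Let $\mathcal G_r(\alpha,\beta)$ be the class of permutations which can be drawn in this grid so that:
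\begin{itemize}
\item each \emph{lower} cell, in row $i$ and column $i-1$, avoids $\alpha$;
\item each \emph{middle} cell, in row $i$ and column $i$, is decreasing;
\item each \emph{upper} cell, in row $i$ and column $i+1$, avoids $\beta$;
\item all other cells are empty.
\end{itemize}
Let $\mathcal G(\alpha,\beta)$ be the union of these classes over all $r$. Put
\[
u:=\sqrt{L(\alpha)},\qquad v:=\sqrt{L(\beta)},\qquad s:=u+v+1 .
\]

\begin{lemma}\label{lem:grid}
The class $\mathcal G(\alpha,\beta)$ is contained in $\Av(\alpha\oplus\beta)$, and $\gr(\mathcal G(\alpha,\beta))\ge s^2$. If $\alpha^\circ\oplus\beta^\circ\ne12$, then inflating any set of middle points by $12$ preserves the avoidance of $\alpha\oplus\beta$.
\end{lemma}

\begin{proof}
Let $p$ consist of the lower and upper points. The lower cells form a skew sum, so their union avoids $\alpha$. Likewise, the union of the upper cells avoids $\beta$. An occurrence of $\alpha\oplus\beta$ in $p$ would therefore have an upper point southwest of a lower point, which is impossible.

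The middle points form a decreasing sequence. Each of them has only lower points to its southwest and only upper points to its northeast, so it is neutral for $p$. Both avoidance statements now follow from Lemma~\ref{lem:core}, since the blocks are too small to contain a core.

Fix $r\ge3$. Consider the gridded permutations with $\lfloor um\rfloor$ points in each lower cell, $m$ in each middle cell and $\lfloor vm\rfloor$ in each upper cell. Their common length is at most $srm$. The patterns in the cells and the interleavings in the rows and columns may be chosen independently. There are $r-2$ rows and $r-2$ columns with three cells. With the convention $0^0=1$, the number of these gridded permutations is therefore at least
\begin{equation}\label{eq:gridded}
\left(u^{2u}\,v^{2v}\Bigl(\frac{s^s}{u^uv^v}\Bigr)^{2}\right)^{(r-2)m}e^{o(m)}=s^{2s(r-2)m}\,e^{o(m)} .
\end{equation}
A permutation of length $N$ has at most $(N+1)^{2r}$ griddings. Hence $\gr(\mathcal G_r(\alpha,\beta))\ge s^{2(r-2)/r}$, and we let $r\to\infty$.
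\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Put $L:=L(\alpha\oplus\beta)$. Lemma~\ref{lem:grid} gives $L\ge s^2$. The stated condition for equality is that $\alpha^\circ=\beta^\circ=1$.

Suppose that this condition fails. In each gridded permutation counted in~\eqref{eq:gridded}, inflate an arbitrary subset of the $rm$ middle points by $12$. The resulting gridded permutations are distinct, since the inflated points give exactly the ascents in the middle cells. They all avoid $\alpha\oplus\beta$.

Give a gridded permutation of length $N$ the weight $L^{-N}$. By Theorem~\ref{thm:SW}, their total weight is bounded by a polynomial in $m$. On the other hand, it is at least
\[
s^{2s(r-2)m}\,L^{-srm}\,(1+1/L)^{rm}\,e^{o(m)} .
\]
Letting $m\to\infty$, and then $r\to\infty$, we obtain $L\ge s^2(1+1/L)^{1/s}>s^2$.

Suppose now that $\alpha=\alpha^-\oplus1$ and $\beta=1\oplus\beta^+$. Two applications of Theorem~\ref{thm:CJS} give
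\[
\sqrt L\le\sqrt{L(\alpha)}+\sqrt{L(1\oplus\beta)}\le\sqrt{L(\alpha)}+\sqrt{L(12)}+\sqrt{L(\beta)}=s .
\]
The first inequality is trivial if $\alpha^-$ is empty, and the second is trivial if $\beta^+$ is empty.
\end{proof}

\section{Two notions of strictness}\label{sec:two}

If $\Av(\tau)$ is growth-minimal, then $L(\sigma)<L(\tau)$ for all $\sigma<\tau$. The converse is false. Theorem~\ref{thm:main} applies to every $\tau$ of length four, whereas growth-minimality has two exceptions up to symmetry.

\begin{theorem}\label{thm:four}
Let $|\tau|=4$. Then $\Av(\tau)$ is growth-minimal if and only if $\tau$ is not a symmetry of $1234$ or $1243$.
\end{theorem}

\begin{proof}
There are seven symmetry classes of patterns of length four. Theorem~\ref{thm:minimal} covers five of them: $2413$ by (i), the patterns $1342$, $1432$ and $2143$ by (ii), and $1324$ by (iii).

The other two are represented by $1\oplus\beta$ with $\beta\in\{123,132\}$. Since $L(\beta)=4$, Theorem~\ref{thm:sum} gives $L(1\oplus\beta)=9$. By Lemma~\ref{lem:grid}, the subclass $\mathcal G(1,\beta)$ also has upper growth rate $9$. It remains to show that this subclass is proper. Put
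\[
\rho:=5634127\quad\text{if }\beta=123,\qquad\qquad\rho:=67354128\quad\text{if }\beta=132 .
\]
In both cases, an entry of $\rho$ which is not a left-to-right minimum has at most one entry to its northeast. Hence $\rho$ avoids $1\oplus\beta$.

Suppose that $\rho\in\mathcal G(1,\beta)$. The lower cells are empty, so every middle point is a left-to-right minimum. The entries which are not left-to-right minima are therefore upper points. They all lie in the cell $U$ of the last entry, since this entry is the largest and distinct upper cells are in skew position.

The entry $3$ begins an occurrence of $\beta$, namely $347$ or $354$, whose other two entries lie in $U$. So it is a middle point in the row or the column of $U$. It must then be to the left of all of $U$, or below all of $U$. But $U$ contains the second entry of $\rho$, which is to the left of $3$, and the entry $2$, which is below it. This is a contradiction.
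\end{proof}

\begin{remark}\label{rem:open}
Suppose that $\sigma<\tau$ and $L(\sigma)=L(\tau)$. By Theorem~\ref{thm:main}, no pattern $\pi$ with $\sigma\le\pi\le\tau$ is decomposable or simple, so $|\sigma|\ge5$. By Lemma~\ref{lem:end} and its symmetries, every occurrence of $\sigma$ in $\tau$ uses the first, the last, the smallest and the largest entry of $\tau$. Many pairs satisfy these conditions, and we have not proved strictness for them. The obstacle is that an inserted block may complete an interval of $\tau$ other than the one for which it was intended.
\end{remark}

\end{document}
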